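\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\epsilon}

\title{Strong Converses from Edge Removal\\ by Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kosut and Kliewer proved that a discrete memoryless network satisfies the
exponentially strong converse if and only if it has the weak edge removal
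property, and that the edge in question need only serve the transmitting
nodes. This paper gives a short proof of their theorem in full. A code that
rarely succeeds is run in blocks of fixed length, and after each block one
bit on the extra edge tells the transmitters to continue or to repeat the
block. These bits implement rejection sampling from the law of the code
conditioned on success. By Pinsker's inequality few blocks are repeated, so
every destination is left with little uncertainty about its messages, and an
ordinary channel code removes the rest. No blowing-up lemma, network
stacking, or hashing is needed.
\end{abstract}

\section{Introduction}

Suppose that several nodes exchange independent messages over a noisy
network. Two questions about the capacity region make sense even when the
region is unknown. The edge removal question, raised in
\cite{Ho2010,Jalali2011}, asks whether a link of very small capacity can
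change the region appreciably. The strong converse question asks whether
decoding is almost certain to fail at rates outside the region.

Gu \cite{Gu2009} observed, for noiseless networks, that an exponentially
strong converse implies an edge removal property. Kosut and Kliewer \cite{KK}
developed the connection in general. Their main theorem
\cite[Thm.~10]{KK} makes it an equivalence for every discrete stationary
memoryless network. For the hard direction, they use a low-rate edge to make
an unreliable code reliable. They prove a causal blowing-up lemma by coupling,
stack a growing number of copies of the code, and send replacement symbols in
correction phases of variable length. Messages are coordinated through random
partitions. Nodes that only receive need a second blowing-up argument, hashes
of the messages, and channel codes to deliver the hashes. We know of no other
proof of the general theorem. The change-of-measure method of Gu and Effros
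\cite{GuEffros2009} and of Tyagi and Watanabe \cite{TyagiWatanabe} gives short
proofs of strong converses for particular problems, but does not address this
equivalence.

Our proof starts from the definitions and uses no result of \cite{KK}. It
differs from the original in three ways:
\begin{enumerate}
\item Bad channel outputs are redrawn instead of corrected. The channel is
memoryless, so repeating a block yields a fresh sample. The edge carries only
an accept/reject bit at fixed intervals, which makes stacking and correction
phases unnecessary.
\item Decoders are only required to have small equivocation. They therefore
need not hear the edge at all, and one entropy bound covers transmitting and
non-transmitting nodes together. Hashing is unnecessary.
\item Messages are coordinated by adding a shift from a short list, whose
existence follows from a union bound.
\end{enumerate}

The individual tools are not new. The plan of repairing a code with the extra
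edge is that of \cite{KK}, and message coordination goes back to
\cite{Langberg2012}. Conditioning on correct decoding is the device of
\cite{GuEffros2009,TyagiWatanabe}. Rejection sampling is due to von Neumann
\cite{vonNeumann}, and we bound its cost by Marton's combination of Pinsker's
inequality with the chain rule \cite{Marton1986}, which also underlies
\cite{KK}. Steering a random process by resampling or replacing a few of its
steps is familiar in cryptography \cite{Bentov,Mahloujifar,Etesami}, as is
rewinding blocks in interactive coding \cite{Schulman}. Covering by random
shifts appears, for example, in \cite{Lautemann}, and coding over repeated
runs of a protocol in \cite{Ahlswede1971,Langberg2011}. Our contribution is
the protocol that combines these tools, and its analysis.

Sec.~\ref{sec:model} fixes the model. Sec.~\ref{sec:easy} recalls the short
argument from strong converse to edge removal. Sec.~\ref{sec:main} proves the
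equivalence, and Sec.~\ref{sec:conclusion} concludes.

\section{Model and Definitions}\label{sec:model}

The model and the two properties are those of \cite{KK}.

\emph{Notation:} We write $[1:d]=\{1,\ldots,d\}$, and $\bbZ_M$ for the
integers modulo $M$. Entropy, mutual information and $\log$ are in bits.
Relative entropy $D$ is in nats, so that Pinsker's inequality reads
$d_{\mathrm{TV}}(Q,P)\le\sqrt{D(Q\|P)/2}$ \cite[Lemma~11.6.1]{CoverThomas}.

\subsection{Network Model}

A discrete stationary memoryless network $\calN$ has $d$ nodes with finite
input and output alphabets. At each time step, the input vector
$x=(x_1,\ldots,x_d)$ produces the output vector $y=(y_1,\ldots,y_d)$ with
probability $P(y|x)$, independently of the past. A missing input or output is
treated as a constant. Throughout, $\calV$ is the set of nodes that have a
channel input, and the nodes in $\calV^c$ are called \emph{silent}.

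In an $(\bR,n)$ code, the messages $W_i$ are independent and uniform on
$\bbZ_{M_i}$, where $M_i=\lceil 2^{nR_i}\rceil$. The input of node $i$ at time
$t$ is a function of $(W_i,Y_i^{t-1})$. Each node $j$ in a prescribed set
$\calD_i$ forms an estimate $\psi_{ij}(W_j,Y_j^n)$ of $W_i$. The code
\emph{succeeds} if all these estimates are correct. Probabilities of success
and error are averaged over the messages.

The region $\calC(\calN,(\eps_n)_n)$ is the closure of the set of $\bR$ that
admit, for all large $n$, an $(\bR,n)$ code with error probability at most
$\eps_n$. Intersecting these regions over all constant sequences
$\eps_n=\eps>0$ gives $\calC(\calN,0^+)$.

\subsection{Strong Converses}

\begin{definition}
The \emph{exponentially strong converse} holds if for every $\gamma>0$ there
is a sequence with $-\log(1-\eps_n)=\Theta(n)$ such that
\begin{equation}\label{eq:SC}
\calC(\calN,(\eps_n)_n)\subseteq\calC(\calN,0^+)+[0,\gamma]^d.
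\end{equation}
\end{definition}

\subsection{Edge Removal Properties}

For $\calS\subseteq[1:d]$, the network $\calN(\calS,k)$ has two further nodes
$a$ and $b$, which have no messages. Every node of $\calS$ has a link of
unlimited capacity to $a$ and another from $b$. A noiseless edge from $a$ to
$b$ carries $k$ bits during a block of length $n$, of which
$\lfloor kt/n\rfloor$ are sent by time $t$. Using $\calN(\calS,k_n)$ at
blocklength $n$ in the definitions above gives the region
$\calC_{\calS}(\calN,0^+,(k_n)_n)$. The subscript is dropped when
$\calS=[1:d]$.

\begin{definition}
The \emph{weak edge removal property} holds if for every $\gamma>0$ there is a
sequence $k_n=\Theta(n)$ such that
\begin{equation}\label{eq:ER}
\calC(\calN,0^+,(k_n)_n)\subseteq\calC(\calN,0^+)+[0,\gamma]^d.
\end{equation}
\end{definition}

\section{From the Strong Converse to Edge Removal}\label{sec:easy}

This direction is proved, as in \cite{Gu2009,KK}, by guessing the contents of
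the edge.

\begin{proposition}\label{prop:easy}
The exponentially strong converse implies the weak edge removal property.
\end{proposition}

\begin{IEEEproof}
Take a code on $\calN([1:d],k)$ that succeeds with probability at least $1/2$.
For each $\sigma\in\{0,1\}^k$, define a code on $\calN$ in which every node
behaves as though $b$ had received $\sigma$. Any realization of messages and
outputs for which the original code sends $\sigma$ has the same probability,
and gives the same estimates, under this new code. The success probabilities
of the $2^k$ new codes thus sum to at least $1/2$, and one of them is at least
$2^{-k-1}$.

Given $\gamma$, take $(\eps_n)_n$ as in \eqref{eq:SC}, and for large $n$ put
$k_n=\lfloor-\log(1-\eps_n)\rfloor-1=\Theta(n)$. Since
$2^{-k_n-1}\ge1-\eps_n$, we obtain
$\calC(\calN,0^+,(k_n)_n)\subseteq\calC(\calN,(\eps_n)_n)$, and \eqref{eq:ER}
follows.
\end{IEEEproof}

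\section{Discrete Stationary Memoryless Networks}\label{sec:main}

\begin{theorem}[Kosut and Kliewer]\label{thm:main}
Let $\calN$ be a discrete stationary memoryless network. The following are
equivalent:
\begin{enumerate}
\item $\calN$ satisfies the exponentially strong converse.
\item $\calN$ has the weak edge removal property.
\item For every $\gamma>0$ there is a sequence $k_n=\Theta(n)$ with
$\calC_{\calV}(\calN,0^+,(k_n)_n)\subseteq\calC(\calN,0^+)+[0,\gamma]^d$.
\end{enumerate}
\end{theorem}

The work lies in passing from statement 3 to statement 1. We need two
elementary lemmas, one for the channel noise and one for the messages.

Let $P$ be a distribution on sequences $(z_1,\ldots,z_r)$ over finite
alphabets. Let $P(\calA)>0$ and $Q=P(\,\cdot\,|\calA)$. \emph{Sequential
rejection sampling} builds a sequence $Z^r$ one entry at a time. Given the
accepted prefix $h$, it draws independent proposals $z\sim P(\cdot|h)$ until
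one is accepted, accepting $z$ with probability
\begin{equation}\label{eq:rule}
\frac{Q(z|h)}{\kappa(h)P(z|h)},\qquad\text{where}\quad
\kappa(h)=\max_{z':P(z'|h)>0}\frac{Q(z'|h)}{P(z'|h)}.
\end{equation}

\begin{lemma}\label{lem:reject}
Suppose that every nonzero conditional probability $P(z|h)$ is at least $\mu$.
Then $Z^r\in\calA$ almost surely, and the total number $\rho$ of rejections
satisfies
\begin{equation}
\bbE\rho\le\frac1\mu\sqrt{\frac r2\ln\frac1{P(\calA)}}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
A single trial proposes and accepts $z$ with probability $Q(z|h)/\kappa(h)$.
The accepted entry therefore has law $Q(\cdot|h)$, so $Z^r\sim Q$ and
$Z^r\in\calA$. The number of trials at prefix $h$ is geometric with mean
$\kappa(h)$. Writing $D_h=D(Q(\cdot|h)\|P(\cdot|h))$, we have
\begin{equation}
\kappa(h)-1\le\frac1\mu\max_z|Q(z|h)-P(z|h)|\le\frac1\mu\sqrt{D_h/2}
\end{equation}
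by Pinsker's inequality. Hence
\begin{equation}
\bbE\rho\le\frac1\mu\sum_{s=1}^r\bbE\sqrt{D_{Z^{s-1}}/2}
\le\frac1\mu\sqrt{\frac r2\sum_{s=1}^r\bbE D_{Z^{s-1}}}
\end{equation}
by concavity of the square root. By the chain rule, the last sum equals
$D(Q\|P)=\ln(1/P(\calA))$.
\end{IEEEproof}

\begin{lemma}\label{lem:shift}
Let $\calG$ be a finite abelian group, and let $\Gamma\subseteq\calG$ have at
least $\beta|\calG|$ elements. If $\beta K>\ln|\calG|$, then there is a list of
$K$ shifts $\delta_1,\ldots,\delta_K\in\calG$ such that every $u\in\calG$
satisfies $u+\delta_\ell\in\Gamma$ for some $\ell$.
\end{lemma}

\begin{IEEEproof}
For independent uniform shifts, the expected number of $u$ that fail is at
most $|\calG|(1-\beta)^K\le|\calG|e^{-\beta K}<1$.
\end{IEEEproof}

The next lemma says that an edge of any positive rate repairs every code whose
success probability decays with a small enough exponent.

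\begin{lemma}\label{lem:repair}
For every sequence $k_n=\Theta(n)$ and every $\gamma>0$, there is $\alpha>0$
such that
\begin{equation}\label{eq:repair}
\calC(\calN,(1-2^{-\alpha n})_n)\subseteq
\calC_{\calV}(\calN,0^+,(k_n)_n)+[0,\gamma]^d.
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{Parameters:} Choose an integer $c>2$ with $k_n\ge n/(c-2)$ for all large
$n$. The edge then carries a bit in any $c-2$ consecutive steps. So in a
\emph{pause} of $c$ steps, the nodes of $\calV$ can report what they know to
$a$, and $a$ can announce one bit to them through $b$. Outputs of $\calN$
during a pause are ignored.

Let $q$ be the smallest nonzero value of $P(y|x)$, and let $\lambda$ be the
logarithm of the number of output vectors $y$. Choose an integer $L\ge2$, and
then $\alpha$, so that
\begin{equation}\label{eq:parameters}
\frac{3+\lambda+2c\lambda}{L}<\gamma,\qquad \alpha=\frac{q^{2L}}{L^3}.
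\end{equation}
In particular $\alpha<1/L<\gamma$.

Suppose that, for all large $n$, some $(\bR,n)$ code on $\calN$ succeeds with
probability at least $p=2^{-\alpha n}$. The right side of \eqref{eq:repair} is
closed, so it suffices to achieve the rates $R_i'=\max\{R_i-\gamma,0\}$ with
vanishing error using the edge. Fix one such code with $n=mL$ large.

\emph{Good messages:} If the message of a silent node $i$ is demanded by
another node, it is independent of all that node sees. Then $p\le1/M_i$, so
$R_i\le\alpha$ and $R_i'=0$. Thus only messages from $\calV$ have to cross the
network. Freeze the messages of the silent nodes at values that keep the
success probability at least $p$.

Let $\calG=\prod_{i\in\calV}\bbZ_{M_i}$, and let $\Gamma$ be the set of
$w\in\calG$ given which the code succeeds with probability at least $p/2$.
Then $p\le|\Gamma|/|\calG|+p/2$, so $|\Gamma|\ge(p/2)|\calG|$. The quantity
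$(p/2)2^m=2^{(1/L-\alpha)n-1}$ grows exponentially in $n$, whereas
$\ln|\calG|=O(n)$. For large $n$, Lemma~\ref{lem:shift} therefore provides a
list of $2^m$ shifts.

\emph{Good outputs:} Fix $w\in\Gamma$. The input vector $x_t$ is a function of
$w$ and $y_{\calV}^{t-1}$, and the outputs of the code have law
\begin{equation}\label{eq:factor}
P_w(y^n)=\prod_{t=1}^nP(y_{\calV,t}|x_t)\;
\prod_{t=1}^nP(y_{\calV^c,t}|x_t,y_{\calV,t}).
\end{equation}
Regard $y^n$ as a sequence of $2m$ entries: first the $m$ length-$L$ blocks of
$y_{\calV}^n$, and then the $m$ length-$L$ blocks of $y_{\calV^c}^n$. The
conditional probability of an entry given the earlier ones is the product of
its $L$ factors in \eqref{eq:factor}, and every nonzero factor is at least
$q$. Let $\calA_w$ be the set of $y^n$ on which the code succeeds. For
sequential rejection sampling with $P_w$ and $\calA_w$,
Lemma~\ref{lem:reject} gives
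\begin{equation}\label{eq:rho}
\bbE\rho\le q^{-L}\sqrt{m\ln(2/p)}\le q^{-L}\sqrt{m\alpha n}=\frac mL,
\end{equation}
where the second inequality holds once $\alpha n\ge3$, and the equality
follows from \eqref{eq:parameters}.

\emph{Inner protocol:} Each node $i\in\calV$ holds an input
$U_i\in\bbZ_{M_i}$, where $U=(U_i)_{i\in\calV}$ is uniform on $\calG$. For
now, node $a$ may toss coins.
\begin{enumerate}
\item Node $a$ finds the first shift $\Delta$ on the list with
$W=U+\Delta\in\Gamma$, and announces its index in $m$ pauses. Each
$i\in\calV$ now knows $W_i$.
\item There follow $m$ \emph{slots} of $L$ steps, each followed by a pause. If
$s-1$ slots have been accepted so far, the nodes of $\calV$ execute the $s$th
block of the original code with messages $W$, taking the outputs of the
accepted slots as their past. Since the network is memoryless and stationary,
what they receive is a fresh proposal for entry $s$ under $P_W$. Node $a$
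accepts or rejects it by rule \eqref{eq:rule} for $P_W$ and $\calA_W$, and
announces the verdict.
\end{enumerate}
The protocol lasts exactly $T=n+2cm$ steps, whatever the verdicts. Let $B_j$
denote the $n$ symbols that node $j$ receives from $\calN$ in the $m$ slots,
accepted or not. For silent $j$, let $U_j$ be its frozen message and let
$\Delta_j=0$.

\emph{Equivocation:} For the analysis only, we run the rejection sampler to
completion. First let the slots continue until $m$ have been accepted, which
settles entries $1,\ldots,m$. Outputs at silent nodes influence nothing.
Hence, given $U$, the outputs at $\calV$ and the verdicts, the silent outputs
of the $m$ accepted slots are independent, with the laws given by the second
product in \eqref{eq:factor}. We may therefore use them as the first proposals
for entries $m+1,\ldots,2m$, drawing further proposals independently as
needed. The result is an output sequence $Z^n\in\calA_W$, and \eqref{eq:rho}
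holds given each value of $U$.

Call a slot \emph{spoiled} if a proposal taken from it was rejected. At most
$\rho$ of the $m$ real slots are spoiled, and the outputs of the others occur,
in order, as blocks of $Z^n$. To recover $Z_j^n$ from $B_j$, it is thus enough
to know which real slots are unspoiled, which blocks of $Z^n$ they occupy, and
the contents of the at most $\rho$ remaining blocks. The first two items are
subsets of $[1:m]$, so
\begin{equation}\label{eq:Z}
H(Z_j^n|B_j)\le2m+L\lambda\,\bbE\rho\le(2+\lambda)m.
\end{equation}
Now let $i\in\calV$ and $j\in\calD_i\setminus\{i\}$. Because $Z^n\in\calA_W$,
we have $U_i=\psi_{ij}(U_j+\Delta_j,Z_j^n)-\Delta_i$. Therefore
\begin{equation}\label{eq:equivocation}
H(U_i|U_j,B_j)\le H(\Delta)+H(Z_j^n|B_j)\le(3+\lambda)m.
\end{equation}
Put $I_{ij}=I(U_i;U_j,B_j)$. By \eqref{eq:equivocation},
$I_{ij}\ge nR_i-(3+\lambda)m$. Also $I_{ij}\le H(B_j)\le n\lambda$, since
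$U_i$ and $U_j$ are independent. These two bounds and \eqref{eq:parameters}
give
\begin{equation}\label{eq:rate}
\frac{I_{ij}}T=\frac{I_{ij}}n-\frac{I_{ij}}n\cdot\frac{2cm}T
\ge R_i-\frac{3+\lambda}L-\frac{2c\lambda}L>R_i-\gamma.
\end{equation}

\emph{Outer code:} Keep $n$ fixed. Given a large blocklength $n'$, run the
protocol $N=\lfloor n'/T\rfloor$ times with fresh coins. Give each
$i\in\calV$ a codebook of $\lceil2^{n'R_i'}\rceil$ independent uniform words in
$\bbZ_{M_i}^N$. The letters of the word indexed by its message are its inputs
to the successive runs.

Averaged over the codebooks, the triples $(U_i,U_j,B_j)$ are i.i.d.\ across
runs, and the unsent words of node $i$ are independent of what node $j$
observes. This is the setting of Shannon's random coding theorem
\cite[Sec.~7.7]{CoverThomas}: with i.i.d.\ codewords and joint typicality
decoding, the average error vanishes at any rate below the mutual information,
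here $I_{ij}$ bits per run. If $R_i'=0$ there is nothing to decode. Otherwise
the rate per run tends to $TR_i'$, which is below $I_{ij}$ by \eqref{eq:rate}.
A union bound over the pairs $(i,j)$ shows that the overall error vanishes as
$n'\to\infty$. Fixing the codebooks and the coins at values that do no worse
than the average gives a deterministic code on $\calN(\calV,k_{n'})$. Thus
$\bR'\in\calC_{\calV}(\calN,0^+,(k_n)_n)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Statement 1 implies statement 2 by Proposition~\ref{prop:easy}. Statement 2
implies statement 3 because a code may ignore the links between the silent
nodes and $a,b$. Finally, assume statement 3 and let $\gamma>0$. Take
$(k_n)_n$ from statement 3, and then $\alpha$ from Lemma~\ref{lem:repair},
both with $\gamma/2$ in place of $\gamma$. Then
\begin{equation}
\calC(\calN,(1-2^{-\alpha n})_n)
\subseteq\calC_{\calV}(\calN,0^+,(k_n)_n)+[0,\gamma/2]^d
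\subseteq\calC(\calN,0^+)+[0,\gamma]^d,
\end{equation}
which is statement 1.
\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem:reject} carries a factor $1/\mu$ that is absent from the causal
blowing-up lemma of \cite{KK}. This is the price of redrawing outputs instead
of overwriting them. It does not weaken the theorem, because $L$ is fixed
before $\alpha$, and $\alpha$ only has to be positive.
\end{remark}

\begin{remark}
If a node originates several messages, as in a broadcast channel, the same
proof applies with one factor of $\calG$ and one outer codebook per message.
\end{remark}

\section{Conclusions}\label{sec:conclusion}

One accept/reject bit per block, together with a shift of the messages, is
enough to derive the exponentially strong converse from weak edge removal. The
argument leaves two questions open:
\begin{enumerate}
\item The exponent in \eqref{eq:parameters} is exponentially small in $L$ for
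noisy networks. What is the best $\alpha$ in Lemma~\ref{lem:repair} for a given
edge rate and a given $\gamma$?
\item Our protocol uses a linear number of bits on the edge. It therefore does
not settle the conjecture of \cite{KK} that the ordinary strong converse is
equivalent to removability of an edge whose number of bits grows arbitrarily
slowly.
\end{enumerate}

\end{document}
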